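\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\di}{\diamondsuit}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The P\'olya-Szeg\H{o} inequality for smoothing rearrangements]{A short proof of the P\'olya-Szeg\H{o} inequality for smoothing rearrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 28A20, 52A20; secondary: 46E35}
\keywords{P\'olya-Szeg\H{o} inequality, rearrangement, smoothing, Young function, anisotropic}

\begin{abstract}
Bianchi, Gardner, Gronchi, and Kiderlen proved that the P\'olya-Szeg\H{o} inequality holds for every smoothing rearrangement and every Young function, in both isotropic and anisotropic form. We give a short proof from the definitions that covers their results for Lipschitz, $W^{1,p}$, and $W^{1,1}_{loc}$ functions together. The smoothing property bounds the difference quotients of a rearranged function, in all directions at once, by the difference of two rearranged functions, and rearrangements contract differences. Neither geometric measure theory nor the theory of Orlicz spaces is needed.
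\end{abstract}

\maketitle

\section{Introduction}

Let $1\le p<\infty$, let $f\in W^{1,p}(\R^n)$ be nonnegative, and let $f^{\#}$ be its symmetric decreasing rearrangement. The classical P\'olya-Szeg\H{o} inequality says that $f^{\#}\in W^{1,p}(\R^n)$ and
\[
\int_{\R^n}\|\nabla f^{\#}\|^p\,dx\le \int_{\R^n}\|\nabla f\|^p\,dx;
\]
see \cite[Chapter~3]{Baer} for a proof and the history. The same is true for Steiner rearrangement, polarization, and several related processes \cite{BS}, and an anisotropic form was found by Alvino, Ferone, Trombetti, and Lions \cite{AFTL}.

Bianchi, Gardner, Gronchi, and Kiderlen \cite{BGGK} traced these results to one property, which goes back to Sarvas \cite{Sar} and to Brock and Solynin \cite{BS}. A rearrangement $T$ acts on superlevel sets through a set map $\di_T$. Given a convex body $K$ with the origin in its interior, $T$ is called $K$-smoothing if, roughly speaking, $(\di_TA)+dK\subset\di_T(A+dK)$ for $d>0$. (Precise definitions are in Sections~\ref{prelim} and~\ref{props}.) The main theorem of \cite{BGGK} is that in this case
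\begin{equation}\label{PS}
\int_{\R^n}\Phi\left(h_{-K}(\nabla Tf)\right)dx\le \int_{\R^n}\Phi\left(h_{-K}(\nabla f)\right)dx
\end{equation}
for each Young function $\Phi$, where $h_{-K}$ is the support function of $-K$. When $K$ is the unit ball, $h_{-K}$ is the Euclidean norm. Inequality \eqref{PS} is established for symmetrizable Lipschitz functions in \cite[Theorems~5.8 and~7.1]{BGGK}, and for $W^{1,1}_{loc}$ functions of finite energy that vanish at infinity in \cite[Theorems~6.3 and~7.3]{BGGK}. The assertion includes the corresponding regularity of $Tf$.

The proof in \cite{BGGK} has several stages. A study of moduli of continuity shows that $T$ preserves Lipschitz functions. Then $\Phi$ is encoded in a convex body in $\R^{n+1}$, and the associated outer Minkowski contents of the subgraphs of $f$ and $Tf$ are compared, and evaluated by a theorem of Lussardi and Villa \cite{LV}. Sobolev functions are reached by approximation and duality in Orlicz spaces, with a further argument for general $K$. We know of no other proof in this generality. The usual shortcut, approximation by polarizations, is not available, since the same authors showed in \cite{BGGK25} that it fails for Brock's rearrangements, which are smoothing.

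Our proof rests on two elementary inequalities. For a nonnegative $g\in C_c^\infty(\R^n)$ and $d>0$, let
\begin{equation}\label{Md}
M_dg(x)=\max_{y\in K}g(x-dy).
\end{equation}
The smoothing property gives, for every $y\in K$,
\[
\frac{Tg(x-dy)-Tg(x)}{d}\le\frac{TM_dg(x)-Tg(x)}{d}.
\]
The right-hand side does not depend on $y$. Because rearrangements contract differences, it has no more energy than $(M_dg-g)/d$, which tends to $h_{-K}(\nabla g)$ by Taylor's formula. Let $g\to f$ and $d\to0$ together. A single weak limit then yields both the weak differentiability of $Tf$ and \eqref{PS} for $f\in W^{1,1}(\R^n)$ (Theorem~\ref{core}). Truncation gives the general result, Theorem~\ref{main}, from which the theorems of \cite{BGGK} just quoted are read off in Corollary~\ref{cor}. No regularity of $Tg$ has to be known in advance, and the shape of $K$ plays no role. Theorem~\ref{main} also allows Sobolev functions that are merely symmetrizable.

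The ingredients are not new. Lemma~\ref{level} is from \cite{BGGK20}. Lemma~\ref{contract} is a case of the contraction inequality of Crowe, Zweibel, and Rosenbloom \cite{CZR}; see also \cite[Theorem~3.1]{BS} and \cite[Proposition~3.7]{BGGK}. Both are given short proofs below. Applying that inequality to difference quotients is a familiar way to treat the derivatives parallel to the hyperplane of a Steiner rearrangement. The operator $M_d$ is the dilation of mathematical morphology, and quotients like $(M_dg-g)/d$ are used to relate gradients to Minkowski content in \cite{ADG,BH,CLL}. Lemma~\ref{dilate} is a simpler relative of the inclusion for subgraphs in \cite[Lemma~5.2]{BGGK}, and related comparisons for infimal convolutions appear in \cite{DMR}. Weak compactness in $L^1$ and truncation are standard in this subject; compare \cite[Section~6]{BGGK} and \cite{VS}. What we have not seen before is the application of the contraction inequality to the pair $M_dg$, $g$, which replaces the stages described above.

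\section{Preliminaries}\label{prelim}

We write $|A|$ for the Lebesgue measure of $A\subset\R^n$, $1_A$ for its characteristic function, and $A^*$ for the set of points at which $A$ has density $1$. The word {\em essentially} means up to a null set; thus $A^*=A$, essentially, for measurable $A$. We abbreviate $\{x:f(x)\ge t\}$ to $\{f\ge t\}$ and put $s^+=\max\{s,0\}$. Integrals are over $\R^n$ unless another domain is shown.

Throughout, $K\subset\R^n$ is a compact convex set with $rB^n\subset K\subset RB^n$, where $B^n$ is the closed unit ball and $0<r\le R$. The function
\[
h_{-K}(z)=\max_{y\in K}\,(-y\cdot z)
\]
is Lipschitz and satisfies $r\|z\|\le h_{-K}(z)\le R\|z\|$.

A measurable $f:\R^n\to\R$ belongs to the class $\cS(\R^n)$ of {\em symmetrizable} functions if $|\{f>t\}|<\infty$ for all $t>\essinf f$, where $\essinf f=-\infty$ is allowed. It belongs to the class $\cV(\R^n)\subset\cS(\R^n)$ of functions that {\em vanish at infinity} if $f\ge0$ and $|\{f>t\}|<\infty$ for all $t>0$. The letter $X$ always stands for one of these two classes.

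Apart from mollification and Poincar\'e's inequality on a ball, we use three textbook facts.

(F1) Let $u\in W^{1,1}_{loc}(\R^n)$, let $a<b$, and let $\tau_{a,b}(s)=\min\{\max\{s,a\},b\}$. Then $\tau_{a,b}\circ u\in W^{1,1}_{loc}(\R^n)$ has gradient $1_{\{a<u<b\}}\nabla u$. Also, $\nabla u$ vanishes almost everywhere on $\{u=a\}$. See \cite[Section~4.2.2]{EG}.

(F2) A nonnegative distribution is a Radon measure \cite[Theorem~6.22]{LL}.

(F3) Let $w_j\ge0$ be measurable, with $\sup_j\int(w_j-\lambda)^+dx\to0$ as $\lambda\to\infty$. Then there is a $w\in L^1_{loc}(\R^n)$ such that, along a subsequence, $\int w_j\psi\,dx\to\int w\psi\,dx$ for all bounded measurable $\psi$ with bounded support. This is the Dunford-Pettis theorem \cite[Theorem~4.7.18]{Bog}, applied on each ball $kB^n$ and followed by a diagonal choice. (Uniform integrability comes from $\int_Ew_j\,dx\le\lambda|E|+\int(w_j-\lambda)^+dx$.)

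A {\em Young function} is a convex, left-continuous $\Phi:[0,\infty)\to[0,\infty]$ with $\Phi(0)=0$. The following classical observation of Hardy, Littlewood, and P\'olya reduces all Young functions to those of the form $(t-\lambda)^+$.

\begin{lem}\label{young}
Each Young function $\Phi$ is the limit of an increasing sequence of finite sums $\sum_i c_i(t-\lambda_i)^+$ with $c_i,\lambda_i\ge0$.
\end{lem}

\begin{proof}
Extend $\Phi$ by $0$ to $(-\infty,0)$. The extension is convex and lower semicontinuous, so it is the supremum of a sequence $\ell_1,\ell_2,\dots$ of affine functions. Each $\max\{0,\ell_1,\dots,\ell_k\}$ is convex, piecewise linear, and zero on $(-\infty,0]$, and hence has the stated form.
\end{proof}

\section{Properties of rearrangements}\label{props}

The definitions are those of \cite{BGGK}. A map $T:X\to X$ is a {\em rearrangement} if it is
\begin{itemize}
\item {\em equimeasurable}: $|\{Tf>t\}|=|\{f>t\}|$ for all $f\in X$ and $t\in\R$; and
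\item {\em monotonic}: $Tf\le Tg$, essentially, whenever $f\le g$, essentially.
\end{itemize}
For $A$ of finite measure, let $\di_TA=\{T1_A=1\}$. The rearrangement $T$ is {\em $K$-smoothing} if
\[
(\di_TA)^*+dK\subset\di_T(A+dK),
\]
essentially, for all bounded measurable $A$ and $d>0$, and {\em smoothing} if this holds with $K=B^n$. We need only the immediate consequence that
\begin{equation}\label{smooth}
(\di_TA)+dy\subset\di_T(A+dK),
\end{equation}
essentially, for each compact $A$, $d>0$, and $y\in K$. From now on, relations involving $T$ or $\di_T$ are understood to hold essentially.

\begin{lem}\label{level}
Let $T:X\to X$ be a rearrangement. Then $\di_T$ preserves measure and inclusion. If $f\in X$, then $\essinf Tf=\essinf f$ and
\begin{equation}\label{levels}
\{Tf\ge t\}=\di_T\{f\ge t\}\quad\text{for } t>\essinf f.
\end{equation}
In particular, $T$ maps $\cV(\R^n)$ into itself.
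\end{lem}

\begin{proof}
For $f\in X$ we have $\essinf f=\inf\{t:|\{f>t\}|<\infty\}$, so $\essinf Tf=\essinf f$. Letting $s\uparrow t$ in $|\{Tf>s\}|=|\{f>s\}|$ gives
\begin{equation}\label{equi}
|\{Tf\ge t\}|=|\{f\ge t\}|<\infty\quad\text{for } t>\essinf f.
\end{equation}
Since $T1_A\le1$ by equimeasurability, $\di_TA=\{T1_A\ge1\}$. Hence $\di_T$ preserves measure and inclusion.

For \eqref{levels}, we use twice that nested sets of equal finite measure essentially coincide. Suppose that $f,g\in X$, that $t$ exceeds $\essinf f$ and $\essinf g$, and that $\{f\ge t\}=\{g\ge t\}=A$. Then $\max\{f,g\}\in X$, and both $\{Tf\ge t\}$ and $\{Tg\ge t\}$ lie in $\{T\max\{f,g\}\ge t\}$. All three sets have measure $|A|$ by \eqref{equi}, so they coincide. Thus $\{Tf\ge t\}$ depends only on $A$ and $t$; call it $A_t$. Here $t$ ranges over $\R$ if $X=\cS(\R^n)$ and over $(0,\infty)$ if $X=\cV(\R^n)$.

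Given $s<t$ in this range, let $g\in X$ equal $t$ on $A$ and a constant less than $s$ elsewhere (namely $0$, if $X=\cV(\R^n)$). Then $A_t=\{Tg\ge t\}\subset\{Tg\ge s\}=A_s$, so $A_t=A_s$. Therefore $A_t=A_1=\{T1_A\ge1\}=\di_TA$.
\end{proof}

\begin{lem}\label{contract}
Let $T:X\to X$ be a rearrangement, let $f,g\in\cV(\R^n)$, and let $\lambda\ge0$. Then
\[
\int(Tg-Tf-\lambda)^+dx\le\int(g-f-\lambda)^+dx.
\]
In particular, $\|Tg-Tf\|_1\le\|g-f\|_1$.
\end{lem}

\begin{proof}
For sets $A$ and $B$ of finite measure, Lemma~\ref{level} gives
\[
|\di_TA\setminus\di_TB|\le|\di_T(A\cup B)|-|\di_TB|=|A\cup B|-|B|=|A\setminus B|.
\]
By Fubini's theorem,
\[
\int(g-f-\lambda)^+dx=\int_0^\infty|\{g\ge t+\lambda\}\setminus\{f\ge t\}|\,dt,
\]
and likewise for $Tg$ and $Tf$. The first assertion now follows from \eqref{levels}. For the second, take $\lambda=0$, interchange $f$ and $g$, and add.
\end{proof}

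\begin{lem}\label{dilate}
Let $T:X\to X$ be a $K$-smoothing rearrangement, let $g\ge0$ be continuous with compact support, let $d>0$, and define $M_dg$ by \eqref{Md}. Then for each $y\in K$,
\[
Tg(x-dy)\le TM_dg(x)\quad\text{for almost all }x\in\R^n.
\]
\end{lem}

\begin{proof}
The function $M_dg$ is also continuous with compact support. For $t>0$, the set $A=\{g\ge t\}$ is compact and $\{M_dg\ge t\}=A+dK$. By \eqref{levels} and \eqref{smooth},
\[
\{Tg\ge t\}+dy=(\di_TA)+dy\subset\di_T(A+dK)=\{TM_dg\ge t\}.
\]
It remains to let $t$ run through the positive rationals.
\end{proof}

\begin{rem}
Smoothing rearrangements can also be described as those that do not increase the modulus of continuity $\omega_\delta(f)=\esssup_{\|x-x'\|\le\delta}|f(x)-f(x')|$; see \cite[Corollary~4.12]{BGGK}. A reader who prefers this definition can obtain \eqref{smooth}, with $K=B^n$, directly. For nonempty compact $A$, let $u=(d+1-\operatorname{dist}(\cdot,A))^+$. Then $\omega_\delta(Tu)\le\omega_\delta(u)\le\delta$ for all $\delta>0$, and averaging over small balls shows that $Tu$ is $1$-Lipschitz on its set of Lebesgue points. Hence, for $y\in B^n$,
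\[
(\di_TA)+dy=\{Tu\ge d+1\}+dy\subset\{Tu\ge1\}=\di_T(A+dB^n).
\]
\end{rem}

\section{The P\'olya-Szeg\H{o} inequality in $W^{1,1}(\R^n)$}

\begin{thm}\label{core}
Let $T:X\to X$ be a $K$-smoothing rearrangement and let $f\in W^{1,1}(\R^n)$ be nonnegative. Then $Tf\in W^{1,1}(\R^n)$ and \eqref{PS} holds for every Young function $\Phi$.
\end{thm}

\begin{proof}
Let $H=h_{-K}(\nabla f)\in L^1(\R^n)$. If $g\in C_c^\infty(\R^n)$, then
\[
g(x-dy)-g(x)=-d\,y\cdot\nabla g(x)+O(d^2),
\]
uniformly in $x\in\R^n$ and $y\in K$. Maximizing over $y$, we see that $(M_dg-g)/d\to h_{-K}(\nabla g)$ uniformly as $d\to0+$. The convergence also holds in $L^1(\R^n)$, since the supports stay bounded.

Choose nonnegative $g_j\in C_c^\infty(\R^n)$ converging to $f$ in $W^{1,1}(\R^n)$. Then $h_{-K}(\nabla g_j)\to H$ in $L^1(\R^n)$, so we can choose $d_j\to0+$ such that
\[
u_j=\frac{M_{d_j}g_j-g_j}{d_j}\to H\quad\text{in }L^1(\R^n).
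\]
Define
\[
w_j=\frac{TM_{d_j}g_j-Tg_j}{d_j}.
\]
These functions are nonnegative by monotonicity and integrable by equimeasurability. For $\lambda\ge0$, Lemma~\ref{contract} with $\lambda$ replaced by $\lambda d_j$ gives
\begin{equation}\label{wj}
\int(w_j-\lambda)^+dx\le\int(u_j-\lambda)^+dx\le\int(H-\lambda)^+dx+\|u_j-H\|_1.
\end{equation}
As $\|u_j-H\|_1\to0$, and $H$ and each $w_j$ are integrable, (F3) applies. We pass to the subsequence it provides and let $w$ be the limit. For bounded measurable $E$, \eqref{wj} yields
\[
\int_E(w-\lambda)\,dx=\lim_{j\to\infty}\int_E(w_j-\lambda)\,dx\le\int(H-\lambda)^+dx.
\]
Taking $E=\{w>\lambda\}\cap kB^n$ and letting $k\to\infty$, we obtain
\begin{equation}\label{w}
\int(w-\lambda)^+dx\le\int(H-\lambda)^+dx\quad\text{for all }\lambda\ge0.
\end{equation}

We claim that $Tf$ is weakly differentiable and $h_{-K}(\nabla Tf)\le w$. Let $y\in K$ and let $\varphi\in C_c^\infty(\R^n)$ be nonnegative. By a change of variable and Lemma~\ref{dilate},
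\[
\int Tg_j(x)\,\frac{\varphi(x+d_jy)-\varphi(x)}{d_j}\,dx
=\int\frac{Tg_j(x-d_jy)-Tg_j(x)}{d_j}\,\varphi(x)\,dx\le\int w_j\varphi\,dx.
\]
The difference quotients of $\varphi$ converge uniformly, and $Tg_j\to Tf$ in $L^1(\R^n)$ by Lemma~\ref{contract}. Therefore
\[
\int Tf\;(y\cdot\nabla\varphi)\,dx\le\int w\varphi\,dx.
\]
In other words, if $\partial_y$ denotes the distributional derivative in the direction $y$, then $\mu_y=w+\partial_yTf$ is nonnegative, and so is a Radon measure by (F2). If $\|y\|\le r$, then $\pm y\in K$ and $\mu_y+\mu_{-y}=2w\,dx$. Hence $\mu_y$ is absolutely continuous and $\partial_yTf\in L^1_{loc}(\R^n)$. It follows that $Tf\in W^{1,1}_{loc}(\R^n)$. Now $\mu_y\ge0$ says that $-y\cdot\nabla Tf\le w$ almost everywhere, for each $y\in K$. The claim follows on taking the supremum over a countable dense subset of $K$.

The claim and \eqref{w} give \eqref{PS} for $\Phi(t)=(t-\lambda)^+$, and the case $\lambda=0$ shows that $Tf\in W^{1,1}(\R^n)$. Lemma~\ref{young} and monotone convergence give \eqref{PS} for all $\Phi$.
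\end{proof}

\section{Extension to $W^{1,1}_{loc}(\R^n)$}

\begin{thm}\label{main}
Let $X=\cS(\R^n)$ or $\cV(\R^n)$ and let $T:X\to X$ be a $K$-smoothing rearrangement. Suppose that $f\in W^{1,1}_{loc}(\R^n)\cap X$ and that
\begin{equation}\label{hyp}
\int\left(h_{-K}(\nabla f)-\lambda_0\right)^+dx<\infty
\end{equation}
for some $\lambda_0\ge0$. Then $Tf\in W^{1,1}_{loc}(\R^n)$, and
\begin{equation}\label{local}
\int_{\{Tf\ge a\}}\Phi\left(h_{-K}(\nabla Tf)\right)dx\le\int_{\{f\ge a\}}\Phi\left(h_{-K}(\nabla f)\right)dx
\end{equation}
for every Young function $\Phi$ and every $a\in[-\infty,\infty)$. In particular, \eqref{PS} holds. The integrals may be infinite.
\end{thm}

\begin{proof}
Let $m=\essinf f=\essinf Tf$ and let $m<a<b<\infty$. The nonnegative function $F=\tau_{a,b}\circ f-a$ is bounded and vanishes outside the set $\{f>a\}$, which has finite measure. By \eqref{hyp}, $\|\nabla f\|$ is integrable over this set, so $F\in W^{1,1}(\R^n)$ by (F1). We have $0\le TF\le b-a$, and for $0<t\le b-a$, \eqref{levels} gives
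\[
\{TF\ge t\}=\di_T\{f\ge a+t\}=\{Tf\ge a+t\}.
\]
Thus $TF=\tau_{a,b}\circ Tf-a$. By Theorem~\ref{core}, $\tau_{a,b}\circ Tf\in W^{1,1}_{loc}(\R^n)$ and, for every $\Phi$,
\begin{equation}\label{trunc}
\int\Phi\left(h_{-K}(\nabla(\tau_{a,b}\circ Tf))\right)dx\le\int_{\{a<f<b\}}\Phi\left(h_{-K}(\nabla f)\right)dx.
\end{equation}

To see that $Tf\in W^{1,1}_{loc}(\R^n)$, choose $m<a_k<b_k$ with $a_k\downarrow m$ and $b_k\uparrow\infty$, and let $v_k=\tau_{a_k,b_k}\circ Tf$ and $E_k=\{a_k<Tf<b_k\}$. Then $v_k\to Tf$ almost everywhere. For $k\le l$ we have $v_k=\tau_{a_k,b_k}\circ v_l$, so $\nabla v_k=1_{E_k}\nabla v_l$ by (F1). Hence $V=\lim_k\nabla v_k$ exists almost everywhere, and $\nabla v_k=1_{E_k}V$. From \eqref{trunc} with $\Phi(t)=(t-\lambda_0)^+$ and monotone convergence, we get $\int(h_{-K}(V)-\lambda_0)^+dx<\infty$. Thus $V$ is locally integrable and $\nabla v_k\to V$ in $L^1_{loc}$.

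Let $B$ be a ball and let $c_k$ be the mean of $v_k$ over $B$. By Poincar\'e's inequality, $(v_k-c_k)$ is a Cauchy sequence in $L^1(B)$. Since $v_k$ converges almost everywhere to the real-valued function $Tf$, the constants $c_k$ converge. Therefore $v_k\to Tf$ in $L^1(B)$. This proves that $Tf\in W^{1,1}_{loc}(\R^n)$, with gradient $V$.

By (F1), the left-hand side of \eqref{trunc} is now the integral of $\Phi(h_{-K}(\nabla Tf))$ over $\{a<Tf<b\}$. Let $b\to\infty$. As gradients vanish almost everywhere on level sets, we obtain \eqref{local} for $a>m$, and then for $a=m$ by monotone convergence. For $a\le m$, both domains of integration in \eqref{local} are essentially $\R^n$.
\end{proof}

In the following corollary, (i) contains Theorems~5.8 and~7.1 of \cite{BGGK}, (ii) contains Theorems~6.3 and~7.3, and (iii) contains Corollary~6.5.

\begin{cor}\label{cor}
Let $T:X\to X$ be a $K$-smoothing rearrangement and let $\Phi$ be a Young function.

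\noindent{\rm(i)} If $f\in X$ has Lipschitz constant $L$, then $Tf$ essentially coincides with a function of Lipschitz constant at most $LR/r$, and \eqref{PS} and \eqref{local} hold.

\noindent{\rm(ii)} If $\Phi\not\equiv0$, $f\in W^{1,1}_{loc}(\R^n)\cap X$, and $\int\Phi(h_{-K}(\nabla f))\,dx<\infty$, then $Tf\in W^{1,1}_{loc}(\R^n)$ and \eqref{PS} holds.

\noindent{\rm(iii)} If $1\le p\le\infty$ and $f\in W^{1,p}(\R^n)\cap\cV(\R^n)$, then $Tf\in W^{1,p}(\R^n)$ and
\[
\|h_{-K}(\nabla Tf)\|_p\le\|h_{-K}(\nabla f)\|_p.
\]
\end{cor}

\begin{proof}
(i) Condition \eqref{hyp} holds with $\lambda_0=\|h_{-K}(\nabla f)\|_\infty\le RL$, so Theorem~\ref{main} applies. The choice $\Phi(t)=(t-\lambda_0)^+$ in \eqref{PS} gives $r\|\nabla Tf\|\le h_{-K}(\nabla Tf)\le\lambda_0$, and hence the Lipschitz bound.

(ii) By Lemma~\ref{young}, $\Phi(t)\ge c(t-\lambda_0)^+$ for some $c>0$ and $\lambda_0\ge0$. Hence \eqref{hyp} holds.

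(iii) Equimeasurability gives $\|Tf\|_p=\|f\|_p$. Apply (ii) with $\Phi(t)=t^p$ if $p<\infty$, and with $\Phi(t)=(t-\|h_{-K}(\nabla f)\|_\infty)^+$ if $p=\infty$.
\end{proof}

The condition $\Phi\not\equiv0$ in (ii) is not written in the statements in \cite{BGGK}, whose proofs begin by reducing to nontrivial $\Phi$. When $\Phi\equiv0$ the inequality is empty, and the regularity assertion can fail.

\begin{ex}
Let $\varphi\not\equiv0$ be nonnegative and smooth with support in $B^n$, let $e$ be a unit vector, and let $f(x)=\sum_{k\ge1}2^{kn}\varphi(2^k(x-2ke))$. Then $f$ is smooth, $|\{f>0\}|<\infty$, and $\int f\,dx=\infty$. So $f\in W^{1,1}_{loc}(\R^n)\cap\cV(\R^n)$, while $f^{\#}$ has bounded support and infinite integral, and is not even locally integrable.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AFTL} A.~Alvino, V.~Ferone, G.~Trombetti, and P.-L.~Lions, Convex symmetrization and applications, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 14} (1997), 275--293.

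\bibitem{ADG} L.~Ambrosio, S.~Di Marino, and N.~Gigli, Perimeter as relaxed Minkowski content in metric measure spaces, {\em Nonlinear Anal.} {\bf 153} (2017), 78--88.

\bibitem{Baer} A.~Baernstein II, {\em Symmetrization in Analysis}, Cambridge University Press, Cambridge, 2019.

\bibitem{BGGK20} G.~Bianchi, R.~J.~Gardner, P.~Gronchi, and M.~Kiderlen, Rearrangement and polarization, {\em Adv. Math.} {\bf 374} (2020), 107380.

\bibitem{BGGK} G.~Bianchi, R.~J.~Gardner, P.~Gronchi, and M.~Kiderlen, The P\'olya-Szeg\H{o} inequality for smoothing rearrangements, {\em J. Funct. Anal.} {\bf 287} (2024), 110422. Results are cited by their numbers in arXiv:2206.09833v1.

\bibitem{BGGK25} G.~Bianchi, R.~J.~Gardner, P.~Gronchi, and M.~Kiderlen, Approximation of rearrangements by polarizations, arXiv:2509.02162.

\bibitem{BH} S.~G.~Bobkov and C.~Houdr\'e, Some connections between isoperimetric and Sobolev-type inequalities, {\em Mem. Amer. Math. Soc.} {\bf 129} (1997), no.~616.

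\bibitem{Bog} V.~I.~Bogachev, {\em Measure Theory}, Vol.~I, Springer, Berlin, 2007.

\bibitem{BS} F.~Brock and A.~Yu.~Solynin, An approach to symmetrization via polarization, {\em Trans. Amer. Math. Soc.} {\bf 352} (2000), 1759--1796.

\bibitem{CLL} A.~Chambolle, S.~Lisini, and L.~Lussardi, A remark on the anisotropic outer Minkowski content, {\em Adv. Calc. Var.} {\bf 7} (2014), 241--266.

\bibitem{CZR} J.~A.~Crowe, J.~A.~Zweibel, and P.~C.~Rosenbloom, Rearrangements of functions, {\em J. Funct. Anal.} {\bf 66} (1986), 432--438.

\bibitem{DMR} D.~Duggal, J.~Melbourne, and C.~Roberto, Rearrangements and infimum convolutions, arXiv:2508.07983.

\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy, {\em Measure Theory and Fine Properties of Functions}, CRC Press, Boca Raton, 1992.

\bibitem{LL} E.~H.~Lieb and M.~Loss, {\em Analysis}, second edition, American Mathematical Society, Providence, 2001.

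\bibitem{LV} L.~Lussardi and E.~Villa, A general formula for the anisotropic outer Minkowski content of a set, {\em Proc. Roy. Soc. Edinburgh Sect. A} {\bf 146} (2016), 393--413.

\bibitem{Sar} J.~Sarvas, Symmetrization of condensers in $n$-space, {\em Ann. Acad. Sci. Fenn. Ser. A I} {\bf 522} (1972).

\bibitem{VS} J.~Van Schaftingen, Equivalence between P\'olya-Szeg\H{o} and relative capacity inequalities under rearrangement, {\em Arch. Math. (Basel)} {\bf 103} (2014), 367--379.

\end{thebibliography}

\end{document}
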